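\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
  \newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{{\bf H}}
\newcommand{\ov}{\overline}
\newcommand{\bHH}{\ov{\bf H}}
\newcommand{\RR}{\mathcal R(S)}
\newcommand{\D}{\mathcal D(S)}
\newcommand{\bT}{\ov{\mathcal T}(S)}
\newcommand{\lam}{\lambda}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}

\title{A short proof of Ito's convergence criterion \\
for Kleinian punctured torus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

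\begin{document}
\maketitle

\begin{abstract}
Ito determined when a sequence of Kleinian punctured torus groups converges,
given that both of its end invariants tend to the same simple closed curve.
We give a short proof of this criterion.
We start from the same two theorems of Minsky as the original proof,
and then use only trace identities and the Poisson formula.
The argument needs no geometric limits, Margulis tubes or convex cores,
and it also yields the limit of each convergent sequence.
\end{abstract}

\section{Introduction}

A Kleinian surface group is determined by its end invariants,
but the limit of a sequence of groups is not determined by the limit of their
invariants. This can already be seen for the once-punctured torus $S$.
Let $\D$ be the space of conjugacy classes of discrete faithful
representations $\pi_1(S)\to\psl$ for which the loop around the puncture is
parabolic. Let $\bT$ be Thurston's compactification of the Teichm\"uller space,
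and let $\Delta$ be the diagonal of $\partial\bT\times\partial\bT$.
Minsky \cite{Mi} proved that the map
$$
Q:(\bT\times\bT)\setminus\Delta\to\D,
$$
which assigns to a pair of end invariants the corresponding group,
is a continuous bijection. It is not a homeomorphism:
McMullen \cite{Mc}, adapting a construction of Anderson and Canary \cite{AC},
found convergent sequences $\{Q(x_n,y_n)\}$ for which $(x_n,y_n)$ tends to a
point $(c,c)$ of $\Delta$.
By a theorem of Ohshika \cite{Oh1}, this can happen only when $c$ is a simple
closed curve. For such $c$, Ito \cite{It1} found exactly when it happens.

We write $l_x(c)$ for the hyperbolic length of $c$ on $x$, and we say that a
sequence {\it diverges} if it has no convergent subsequence.

\begin{thm}[Ito {\cite[Theorem 1.1]{It1}}]\label{main}
Let $c$ be a simple closed curve on $S$, let $\tau$ be the Dehn twist around
$c$, and let $(x_n,y_n)\in(\bT\times\bT)\setminus\Delta$ tend to $(c,c)$.
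\begin{enumerate}
\item If $l_{x_n}(c)\to0$ or $l_{y_n}(c)\to0$, then $\{Q(x_n,y_n)\}$ diverges
in $\D$.
\item If $l_{x_n}(c)$ and $l_{y_n}(c)$ are bounded away from zero, then along a
subsequence there are integers $k_n,l_n$ for which $\{\tau^{k_n}x_n\}$ and
$\{\tau^{l_n}y_n\}$ converge in $\bT\setminus\{c\}$.
Whenever such integers are given, $\{Q(x_n,y_n)\}$ converges in $\D$
if and only if, for some integer $p$, the sequence
$$
(p+1)k_n-pl_n
$$
is eventually constant.
\end{enumerate}
\end{thm}

\begin{rem}
Convergence and divergence for general surfaces were later studied by
Ohshika \cite{Oh2} and by Brock, Bromberg, Canary and Lecuire \cite{BBCL}.
Their arguments use model manifolds and geometric limits.
\end{rem}

Our aim is a simpler proof of Theorem \ref{main}.
Like Ito, we assume the continuity of $Q$ and Minsky's Pivot Theorem, which
estimates the complex translation length of a short curve.
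From there, the proof in \cite{It1} determines the geometric limits of
loxodromic cyclic groups and compares them with re-marked representations.
It proves divergence by three different arguments, one of which uses
Margulis tubes and Sullivan's theorem on the boundary of the convex core.
Here the geometric limits are replaced by a formula for traces,
and the three divergence arguments by a single one.

The idea is as follows. Identify $\bT$ with the closed upper half plane, so that
$c=\infty$ and $\tau(x)=x+1$. If $c$ has complex translation length
$2\pi i/\omega$, then the curves which meet $c$ once have traces
\begin{equation}\label{fan}
\pm2i\cot\frac{\pi}{\omega}\,\sin\frac{\pi(z+k)}{\omega}\qquad(k\in\Z)
\end{equation}
for some $z\in\C$. Such a trace can be bounded only if $z+k$ is within bounded
distance of $\Z\omega$.
Now suppose that $\{Q(x_n,y_n)\}$ converges. Translation lengths are positive
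harmonic functions of $x$. Hence we can move $x_n$ to a large rational number
$t_n$ while the lengths of two fixed generators stay bounded.
The curve $t_n$ is then parabolic, which makes one of the traces \eqref{fan}
with $k$ close to $-t_n$ bounded. The trace with $k=0$ is also bounded, so
$$
t_n\in\Z\omega_n+O(1).
$$
As $t_n$ is real and large, this bounds $\im\omega_n$ and, with the Pivot
Theorem, gives all the divergence statements that we need.
What remains of Theorem \ref{main} is a computation of $z_n$ and $\omega_n$
up to $o(1)$.

Several ingredients are known. Formula \eqref{fan} is a form of the complex
Fenchel--Nielsen coordinates, whose degeneration to the Maskit embedding was
described by Parker and Parkkonen \cite{PP}; it appears in this shape in
\cite[\S2.2]{TZZ}, and trace coordinates near the Maskit slice are also studied
in \cite{It2}. Lemma \ref{growth} is an instance of Bowditch's growth argument
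for Markoff triples \cite{Bow}. The two changes of marking in Section 4.2 are
those of \cite{It1}, and go back to Kerckhoff and Thurston \cite{KT}.
As far as we know, the reduction to rational end invariants by the Poisson
formula, and the resulting proof of divergence, are new.

Section 2 fixes the notation and states the results that we quote.
Section 3 derives the trace formula and its consequences.
Theorem \ref{main} is proved in Section 4.

\section{Preliminaries}

\subsection{Teichm\"uller space}

Our conventions are those of \cite{It1}.
Fix a positively oriented pair $\alpha,\beta$ of generators of $\pi_1(S)$.
A point $x$ of the upper half plane $\HH$ stands for the torus
$\C/(\Z+\Z x)$, punctured once, with $\alpha$ and $\beta$ corresponding to $1$
and $x$. Then $\bT$ becomes $\bHH=\HH\cup\R\cup\{\infty\}$, and the simple closed
curve in the homology class $\pm(r[\alpha]+s[\beta])$ becomes $-r/s$.
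Thus $\alpha$ is the curve $\infty$, and $\alpha^{-j}\beta$ is the curve
$j\in\Z$. We choose the generators so that $c=\alpha$.
The direction of $\tau$ does not affect Theorem \ref{main}, and we take
$\tau(x)=x+1$.

The extremal length of $c$ on $x\in\HH$ is $1/\im x$. Maskit's inequalities
\cite{Ma} therefore read
$$
l/\pi\le1/\im x\le(l/2)e^{l/2},\qquad l=l_x(c).
$$
On the boundary we set $l_x(c)=\infty$ for $x\in\R$, and $l_x(c)=0$,
$\im x=\infty$ for $x=\infty$. It follows that $l_{x_n}(c)\to0$ if and only if
$\im x_n\to\infty$, and that $l_{x_n}(c)$ is bounded away from zero if and only
if $\im x_n$ is bounded. A sequence $x_n\to\infty$ is said to converge
{\it horocyclically} in the first case and {\it tangentially} in the second.

\subsection{Representations and traces}

Let $\RR$ be the space of conjugacy classes of irreducible representations
$\rho:\pi_1(S)\to\psl$ for which the commutator of $\alpha$ and $\beta$ is
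parabolic. The traces $a,b_0,b_1$ of $\rho(\alpha)$, $\rho(\beta)$,
$\rho(\alpha\beta)$ identify $\RR$ with the space of nonzero solutions of
\begin{equation}\label{markoff}
a^2+b_0^2+b_1^2=ab_0b_1,
\end{equation}
taken up to changing the signs of two entries (see \cite{Bow}).
We write $[\rho]=[a,b_0,b_1]$. The subset $\D$ is closed in $\RR$ by
J{\o}rgensen's theorem \cite{Jo}.

The representation $\tau\cdot\rho$ sends $\alpha$ to $\rho(\alpha)$ and $\beta$
to $\rho(\alpha\beta)$. By the identity
\begin{equation}\label{traceid}
\tr UV+\tr UV^{-1}=\tr U\,\tr V,
\end{equation}
we have $\tau\cdot[a,b_0,b_1]=[a,b_1,ab_1-b_0]$.

If $\rho(\alpha)$ is loxodromic, its {\it complex translation length}
$\lam=\lam(\rho)$ is defined by
$$
\tr\rho(\alpha)=\pm2\cosh(\lam/2),\qquad\re\lam>0,\quad-\pi<\im\lam\le\pi,
$$
and we put $\omega(\rho)=2\pi i/\lam\in\HH$.

\subsection{Minsky's theorems}

\begin{thm}[Minsky {\cite[Theorems A and B]{Mi}}]\label{cont}
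The map $Q:(\bHH\times\bHH)\setminus\Delta\to\D$ is a continuous bijection.
\end{thm}

We also use three standard properties of $Q$. The first two come from the
definition of the end invariants \cite[\S3]{Mi}, and the third is due to Bers
\cite{Be}.
\begin{enumerate}
\item[(Q1)] $Q(x+1,y+1)=\tau\cdot Q(x,y)$, and $Q(y,x)$ is the complex conjugate
of $Q(x,y)$.
\item[(Q2)] A curve $r\in\Q\cup\{\infty\}$ is parabolic in $Q(x,y)$ if
$r\in\{x,y\}$, and is loxodromic otherwise.
\item[(Q3)] For fixed $y\in\HH$, the map $x\mapsto Q(x,y)$ is holomorphic or
antiholomorphic on $\HH$, according to the orientation convention.
\end{enumerate}

Theorem \ref{main} is symmetric in the two ends (replace $p$ by $-p-1$).
We order them so that the next result takes the form given in
\cite[Theorem 3.1]{It1}.

\begin{thm}[Minsky's Pivot Theorem {\cite[Theorem 4.1]{Mi}}]\label{pivot}
There are constants $\epsilon,C_0>0$ with the following property.
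If $[\rho]=Q(x,y)$ with $x,y\ne\infty$ and $\re\lam(\rho)<\epsilon$, then
$\omega=\omega(\rho)$ is within hyperbolic distance $C_0$ of $x-\ov y+i$ in
$\HH$.
\end{thm}

With $C=e^{C_0}$, the conclusion implies
\begin{align}
\im\omega&\ge C^{-1}(1+\im x+\im y),\label{P1}\\
|\omega-(x-\ov y)|&\le C(1+\im x+\im y).\label{P2}
\end{align}

\section{Complex translation lengths and traces}

For $\omega\in\HH$ and $z\in\C$, put $\theta=\pi/\omega$ and
$$
b(z)=2i\cot\theta\,\sin\theta z,\qquad
P(\omega,z)=[\,2\cos\theta,\ b(z),\ b(z+1)\,].
$$
Since $\theta$ is not real, $\cot\theta$ is finite and nonzero. We also put
$$
P(\infty,z)=[\,2,\ 2iz,\ 2i(z+1)\,].
$$
These formulas show that
\begin{equation}\label{plimit}
P(\omega_n,z_n)\to P(\infty,\xi)\quad\text{if }|\omega_n|\to\infty
\text{ and }z_n\to\xi,
\end{equation}
and that the complex conjugate of $P(\infty,z)$ is $P(\infty,\ov z)$.

\begin{lem}\label{coord}
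Let $[\rho]\in\RR$.
\begin{enumerate}
\item If $\rho(\alpha)$ is parabolic, then $[\rho]=P(\infty,z)$ for exactly one
$z\in\C$.
\item If $\rho(\alpha)$ is loxodromic and $\omega=\omega(\rho)$, then
$[\rho]=P(\omega,z)$ for some $z\in\C$. Moreover,
$\tau^k\cdot[\rho]=P(\omega,z+k+p\omega)$ for all integers $k,p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose the signs so that $a=2$. Then \eqref{markoff} says that
$b_1-b_0=\pm2i$, and exactly one of the two remaining choices of signs gives
$b_1-b_0=2i$.

(2) Choose the signs so that $a=2\cosh(\lam/2)=2\cos\theta$, and take $z$ with
$b_0=b(z)$. The addition formula for the sine gives, for every $w\in\C$,
$$
b(w+1)+b(w-1)=a\,b(w),\qquad b(w+1)\,b(w-1)=a^2+b(w)^2.
$$
So $b(z+1)$ and $b(z-1)$ are the two roots of \eqref{markoff}, viewed as an
equation for $b_1$. Replacing $z$ by $\omega-z$ preserves $b(z)$ and exchanges
these roots. Hence we may assume that $b_1=b(z+1)$.
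The first identity above also shows that $\tau\cdot P(\omega,w)=P(\omega,w+1)$.
Finally, $b(w+\omega)=-b(w)$, so that $P(\omega,w+\omega)=P(\omega,w)$.
\end{proof}

From now on, when we write $[\rho]=P(\omega,z)$ with $\omega\ne\infty$, it is
understood that $\omega=\omega(\rho)$.

\begin{lem}\label{dist}
\begin{enumerate}
\item There is a constant $K$ such that every $[\rho]=P(\omega,z)$ in $\D$ with
$\omega\ne\infty$ satisfies
$$
\dist(z,\Z\omega)\le K\,|\tr\rho(\beta)|.
$$
\item Let $[\rho_n]=P(\omega_n,z_n)\in\D$, where $\omega_n\in\HH$ and
$|\omega_n|\to\infty$. Then $[\rho_n]\to P(\infty,\xi)$ if and only if
$z_n+p_n\omega_n\to\xi$ for some integers $p_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $|\cos\theta|$ has a universal positive lower bound. Otherwise
$\lam$ could be arbitrarily close to $\pm\pi i$, and so $\omega$ to $\pm2$,
contrary to \eqref{P1}. Thus $\tan\theta$ is bounded. As $\tan\theta/\theta$ is
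bounded near $0$, we have $|\tan\theta|\le K|\theta|$ for a universal $K$.
Add a multiple of $\omega$ to $z$ so that $|\re\theta z|\le\pi/2$.
The identity $|\sin(r+is)|^2=\sin^2r+\sinh^2s$ then gives
$|\sin\theta z|\ge|\theta z|/2$, and therefore
$$
|\tr\rho(\beta)|=\frac{2|\sin\theta z|}{|\tan\theta|}\ge\frac{|z|}{K}.
$$

(2) The condition is sufficient by \eqref{plimit} and Lemma \ref{coord} (2).
Conversely, suppose that $[\rho_n]\to P(\infty,\xi)$. By (1) there are integers
$p_n$ such that $\{z_n+p_n\omega_n\}$ is bounded. Any accumulation point $\xi'$
of this sequence satisfies $P(\infty,\xi')=P(\infty,\xi)$ by \eqref{plimit},
so $\xi'=\xi$ by Lemma \ref{coord} (1).
\end{proof}

\section{Proof of the criterion}

It is enough to prove Theorem \ref{main} for $x_n,y_n\in\HH$.
Indeed, fix a metric on $\RR$. By Theorem \ref{cont} we can move $(x_n,y_n)$ into
$\HH\times\HH$ so that $Q(x_n,y_n)$ moves by less than $1/n$, each finite
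coordinate moves by less than $1/n$, and each infinite coordinate acquires
imaginary part greater than $n$. This affects neither the hypotheses nor the
conclusions, and it preserves all the limits involved.

\subsection{Conditions for divergence}

The following statement contains all the divergence that we need.

\begin{thm}\label{div}
Let $x_n,y_n\in\HH$ with $|x_n|\to\infty$, and suppose that $\{Q(x_n,y_n)\}$
converges. Then:
\begin{enumerate}
\item $\{\im y_n\}$ is bounded.
\item If $\{\im x_n\}$ is also bounded, then $|x_n-y_n|\to\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{main} (1) follows at once. If $\im y_n\to\infty$, then no
subsequence of $\{Q(x_n,y_n)\}$ can converge. If $\im x_n\to\infty$, exchange
the two ends by complex conjugation, using (Q1).

The proof of Theorem \ref{div} rests on two lemmas. For $[\rho]=Q(x,y)$, let
$L(x,y)$ be the sum of the real translation lengths of $\rho(\alpha)$ and
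$\rho(\beta)$. Note that $L$ is bounded on a family if and only if the traces of
these two elements are bounded.

\begin{lem}\label{poisson}
For any $x,y\in\HH$ there is $t\in\Q$ such that
$$
|t|\ge|x|,\qquad|t-x|\le3\im x,\qquad L(t,y)\le10\,L(x,y).
$$
\end{lem}

\begin{proof}
The function $h=L(\,\cdot\,,y)$ is nonnegative, and it is continuous on the
closed disk $\bHH$ by Theorem \ref{cont}. On $\HH$ it is positive and harmonic
by (Q2) and (Q3), because the translation length of a loxodromic element is the
logarithm of the modulus of its multiplier. By the Poisson formula, $h(x)$ is
the average of $h$ over $\partial\HH$ with respect to harmonic measure at $x$.

Write $x=r+is$. Let $I=[r+s,r+2s]$ if $r\ge0$, and $I=[r-2s,r-s]$ if $r<0$.
Every $t\in I$ satisfies the first two inequalities.
The harmonic measure of $I$ at $x$ is $(\arctan2-\arctan1)/\pi>1/10$.
Hence $h<10\,h(x)$ at some point of $I$, and by continuity at some rational
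point of $I$.
\end{proof}

\begin{lem}[cf.\ Bowditch \cite{Bow}]\label{growth}
Let $[\rho]\in\RR$, and suppose that the curve $t\in\Q$ is parabolic for $\rho$.
Then there is an integer $j$ such that $|t-j|\le1$ and
$$
|\tr\rho(\alpha^{-j}\beta)|\le\max\{3,|\tr\rho(\alpha)|\}.
$$
\end{lem}

\begin{proof}
Let $\phi(r)$ be the modulus of the trace of the curve $r$.
Two Farey neighbors $r<r'$ in $\Q$ have two common neighbors: their mediant $m$,
which lies in $[r,r']$, and a point $o$ outside this interval.
If $r,r'$ are represented by generators $U,V$, then $m,o$ are represented by
$UV^{\pm1}$. So \eqref{traceid} gives $\phi(m)\ge\phi(r)\phi(r')-\phi(o)$.
Call the interval $[r,r']$ {\it expanding} if
$$
\min\{\phi(r),\phi(r')\}\ge3\quad\text{and}\quad
\max\{\phi(r),\phi(r')\}\ge\phi(o).
$$
In that case $\phi(m)\ge2\max\{\phi(r),\phi(r')\}$, so $[r,m]$ and $[m,r']$ are
expanding too. Repeated subdivision reaches every rational point of $[r,r']$.
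Hence $\phi\ge3$ at all these points.

Since $\phi(t)=2$, the interval $[\lfloor t\rfloor,\lfloor t\rfloor+1]$ is not
expanding. For this interval $o=\infty$, so one of its endpoints is the required
integer $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
The sequence $\{L(x_n,y_n)\}$ is bounded. Let $t_n\in\Q$ be given by Lemma
\ref{poisson}, so that $|t_n|\to\infty$, and write
$$
[\rho_n]=Q(t_n,y_n)=P(\omega_n,z_n),\qquad\lam_n=2\pi i/\omega_n.
$$
Then $\lam_n$, $\tr\rho_n(\alpha)$ and $\tr\rho_n(\beta)$ are bounded.
The curve $t_n$ is parabolic for $\rho_n$ by (Q2). So Lemma \ref{growth} gives
integers $j_n=t_n+O(1)$ such that $\tr\rho_n(\alpha^{-j_n}\beta)$ is bounded.
Apply Lemma \ref{dist} (1) to $[\rho_n]$ and to
$\tau^{-j_n}\cdot[\rho_n]=P(\omega_n,z_n-j_n)$.
We find that $z_n$ and $z_n-j_n$ both stay within bounded distance of
$\Z\omega_n$. Therefore
\begin{equation}\label{key}
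t_n=q_n\omega_n+O(1)
\end{equation}
for some integers $q_n$, which are nonzero for large $n$.

Multiplying \eqref{key} by $\lam_n$ and taking real parts, we get
$t_n\re\lam_n=O(1)$. Thus $\re\lam_n\to0$, and Theorem \ref{pivot} applies to
$[\rho_n]$ for large $n$. By \eqref{P1} and the imaginary part of \eqref{key},
$$
|q_n|\,(1+\im y_n)\le C\,|q_n|\im\omega_n=O(1).
$$
So both $\{\im y_n\}$ and $\{q_n\}$ are bounded, which proves (1).
Now \eqref{key} shows that $|\omega_n|\to\infty$, and \eqref{P2} then shows that
$|t_n-y_n|\to\infty$. Since $|t_n-x_n|\le3\im x_n$, this proves (2).
\end{proof}

\subsection{Tangential convergence}

If $\im x_n$ and $\im y_n$ are bounded, then the integers
$k_n=-\lfloor\re x_n\rfloor$ and $l_n=-\lfloor\re y_n\rfloor$ make $\{x_n+k_n\}$
and $\{y_n+l_n\}$ bounded, so that these converge along a subsequence.
The rest of Theorem \ref{main} (2) is contained in the next statement,
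which also recovers the limit formula of \cite[Theorem 5.1]{It1}.
(The Maskit parameter used there is twice ours.)

\begin{thm}\label{tan}
Let $x_n,y_n\in\HH$ tend to $\infty$, and let $k_n,l_n$ be integers such that
$x_n+k_n\to u$ and $y_n+l_n\to v$, where $u,v\in\bHH\setminus\{\infty\}$.
Then $\{Q(x_n,y_n)\}$ converges in $\D$ if and only if there are integers $p,q$
such that
\begin{equation}\label{cond}
(p+1)k_n-pl_n+q=0\quad\text{for all large }n.
\end{equation}
In this case the limit is $P(\infty,(p+1)\mu-p\ov\nu+q)$, where $\mu,\nu$ are
defined by $Q(u,\infty)=P(\infty,\mu)$ and $Q(v,\infty)=P(\infty,\nu)$.
\end{thm}

\begin{proof}
Each of the two conditions implies that $|k_n-l_n|\to\infty$.
For convergence this is Theorem \ref{div} (2). For \eqref{cond} it holds because
$k_n+p(k_n-l_n)$ is eventually constant while $|k_n|\to\infty$.
So we may assume that $|k_n-l_n|\to\infty$.

Write $Q(x_n,y_n)=P(\omega_n,z_n)$. By (Q1), Lemma \ref{coord} and Theorem
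\ref{cont},
\begin{align*}
P(\omega_n,z_n+k_n)&=Q(x_n+k_n,y_n+k_n)\to Q(u,\infty)=P(\infty,\mu),\\
P(\omega_n,z_n+l_n)&=Q(x_n+l_n,y_n+l_n)\to Q(\infty,v)=P(\infty,\ov\nu).
\end{align*}
In particular the squared trace of $\alpha$ tends to $4$. Hence its complex
translation length tends to $0$, and $|\omega_n|\to\infty$.
By Lemma \ref{dist} (2), after adding a multiple of $\omega_n$ to $z_n$, we have
$$
z_n+k_n\to\mu,\qquad z_n+l_n-N_n\omega_n\to\ov\nu
$$
for some integers $N_n$. Subtraction gives
$N_n\omega_n+k_n-l_n\to\mu-\ov\nu$.
On the other hand, $\{\omega_n+k_n-l_n\}$ is bounded by \eqref{P2}.
Thus $\{(N_n-1)\omega_n\}$ is bounded, and so $N_n=1$ for large $n$.
We conclude that, for each fixed integer $p$,
\begin{equation}\label{exact}
(z_n+p\omega_n)+\bigl((p+1)k_n-pl_n\bigr)\to(p+1)\mu-p\ov\nu.
\end{equation}
We also see that $\{\im z_n\}$ and $\{\im\omega_n\}$ converge, and the limit of
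the latter is positive by \eqref{P1}.

If \eqref{cond} holds, then \eqref{exact} and Lemma \ref{dist} (2) show that
$\{Q(x_n,y_n)\}$ converges to the stated limit, which lies in $\D$ because $\D$
is closed.

Conversely, suppose that $\{Q(x_n,y_n)\}$ converges. In the limit $\alpha$ is
parabolic, so the limit is $P(\infty,\xi)$ for some $\xi$.
By Lemma \ref{dist} (2), $z_n+p_n\omega_n\to\xi$ for some integers $p_n$.
Taking imaginary parts, we see that $\{p_n\}$ converges, and so it is eventually
equal to an integer $p$. By \eqref{exact} the sequence of integers
$(p+1)k_n-pl_n$ converges. It is therefore eventually constant, which is
\eqref{cond}.
\end{proof}

\begin{rem}
Suppose that $k_n-l_n$ is a constant $m$ and that $u=v+m\in\R$.
Then the re-marked invariants $(x_n+k_n,y_n+k_n)$ tend to a point of $\Delta$.
The argument given for bounded $k_n-l_n$ in the arXiv version of \cite{It1} uses
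the continuity of $Q$ at the limit of these invariants, so it does not cover this
case. Theorem \ref{div} (2) covers it together with the others.
\end{rem}

\end{document}
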